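\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{A short proof of the maximal Betti number theorem for local systems
on hyperplane arrangement complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the complement of an essential hyperplane arrangement in $\C^\ell$,
and let $\LL$ be a non-constant rank one local system on $M$ over a field.
Liu-Yoshinaga proved for real arrangements that $\dim H^k(M,\LL)<b_k(M)$ for
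all $0\leq k\leq\ell$, and Liu-Maxim-Wang extended this to complex
arrangements and to higher rank. We give a short proof of both results, which
also shows that the two sides differ by at least $\binom{\ell}{k}$. The proof
pushes cycles from a product with $\C^*$ into a neighborhood of one
hyperplane. Beyond minimality, it needs only classical Morse theory.

\noindent
{\bf MSC-class}: 32S22 (Primary) 52C35, 55N25 (Secondary)
\end{abstract}

\section{Introduction}

Consider an arrangement $\A=\{H_1,\dots,H_n\}$ of affine hyperplanes in
$\C^\ell$, $\ell\geq 1$, with complement $M=M(\A)$. We assume that $\A$ is
essential, that is, the linear parts of its defining equations span the dual
space of $\C^\ell$. All local systems have finite rank over an arbitrary field
$\K$. Since $\pi_1(M)$ is generated by meridians, a non-constant local system
on $M$ has non-trivial monodromy around some $H_i$.

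By the minimality theorem of Dimca-Papadima \cite{DP} and Randell \cite{Ran},
a local system $\LL$ of rank $r$ on $M$ satisfies
\begin{equation}\label{eq:weak}
\dim H^k(M,\LL)\leq r\cdot b_k(M);
\end{equation}
see Cohen \cite{Coh98} for an earlier proof when $\K=\C$ and $r=1$. For a
complexified real arrangement and $r=1$, Liu-Yoshinaga \cite[Theorem 1.1]{LY}
showed that only the constant sheaf attains this bound in some degree
$0\leq k\leq \ell$. Their proof combines the chamber cochain complex
\cite{Yos}, a degree formula for opposite chambers \cite{BY}, and an induction
based on twisted deletion-restriction \cite{Coh02}. Liu-Maxim-Wang
\cite[Theorem 1.1]{LMW} obtained the same conclusion for all complex
arrangements and all $r$. They argue by induction on $\ell$ through central
arrangements, using perverse sheaves and the nearby cycles of a non-proper map.

Here we give a direct proof of the theorem of Liu-Yoshinaga, in the following
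stronger form. For $H\in\A$, let
$M^H=H\smallsetminus\bigcup_{H_i\neq H}H_i$.

\begin{theorem}\label{thm:main}
Let $\A$ be an essential affine arrangement in $\C^\ell$, and let $\LL$ be a
rank one local system on $M$ with non-trivial monodromy around $H\in\A$. Then
for every $0\leq k\leq\ell$,
\begin{equation}\label{eq:main}
b_k(M)-\dim H^k(M,\LL)\ \geq\ b_k(M^H\times\C^*)\ \geq\ \binom{\ell}{k}.
\end{equation}
In particular, a rank one local system for which \eqref{eq:weak} is an
equality for some $0\leq k\leq\ell$ is constant.
\end{theorem}

The left side of \eqref{eq:main} counts the cycles in generic sections of $M$
that become boundaries in $M$. On $M^H\times\C^*$ every twisted cycle is a
boundary, by the K\"unneth formula. Shrinking the factor $\C^*$ moves these
cycles into $M$, and the Morse theory of Andreotti-Frankel \cite{AF} shows
that they stay independent in the sections of $M$. This treats all degrees at
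once, without induction, chambers or sheaf theory. One more paragraph gives
the case of higher rank, and hence the theorem of Liu-Maxim-Wang.

\begin{proposition}\label{prop:rank}
Let $\A$ be an essential affine arrangement in $\C^\ell$, and let $\LL$ be a
local system of rank $r$ on $M$ with monodromy $T$ around $H\in\A$. Then for
every $0\leq k\leq\ell$,
\[
r\cdot b_k(M)-\dim H^k(M,\LL)\ \geq\ \rank(T-I)\cdot b_k(M^H\times\C^*).
\]
In particular, \eqref{eq:weak} is strict for all $0\leq k\leq\ell$ unless
$\LL$ is constant.
\end{proposition}

The closest earlier argument is Step 2 of \cite[Section 3]{LMW}, which already
compares $M$ with an open subset by means of a generic section. There the open
subset is cut out by a small ball around a vertex, and the comparison is
\cite[Proposition 2.2]{LMW}. We use instead a punctured neighborhood of the
whole of $M^H$. It has the homotopy type of a product with $\C^*$, which
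removes the induction. It is also an analytic polyhedron, so that the
comparison becomes a classical fact about Runge pairs, due to
Andreotti-Narasimhan \cite{AN} for constant coefficients. The shrinking is the
usual deformation to the normal cone of $H$. Bounds obtained by looking along
one hyperplane also have precedents: for $\ell=2$, $k=1$ and the local systems
attached to the Milnor fiber, Cohen-Dimca-Orlik \cite[Theorem 13]{CDO} proved
a bound finer than \eqref{eq:main}.

Section \ref{sec:prelim} collects what we need about generic flags and
analytic polyhedra. Sections \ref{sec:thm} and \ref{sec:prop} contain the
proofs of Theorem \ref{thm:main} and Proposition \ref{prop:rank}.

\section{Notations and Preliminaries}\label{sec:prelim}

A local system and its restrictions are denoted by the same letter. The space
$H^k(M,\LL)$ is dual to $H_k(M,\LL^\vee)$, and passing to the dual local
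system $\LL^\vee$ does not change $\rank(T-I)$. So it suffices to prove our
statements for homology, which we compute with singular chains.

\subsection{Generic flags and local system homology}

An essential arrangement contains $\ell$ hyperplanes whose complement is
isomorphic to $(\C^*)^\ell$. Adding a hyperplane never lowers a Betti number
of the complement \cite[Theorems 2.56 and 5.93]{OT}. Hence
\begin{equation}\label{eq:binom}
b_k(M)\geq\binom{\ell}{k}.
\end{equation}

A flag $\FF$ is a sequence of affine subspaces
$F^0\subset\dots\subset F^\ell=\C^\ell$ with $\dim F^k=k$. The flags form an
irreducible variety. Put $M^k=M\cap F^k$ and $M^{-1}=\emptyset$. We use
minimality in the following form.

\begin{theorem}[\cite{DP,Ran}; see also \cite{Yos}]\label{thm:minimal}
There is a non-empty Zariski open set of flags, called generic for $\A$, such
that for each $0\leq k\leq\ell$ the space $M^k$ is obtained from $M^{k-1}$, up
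to homotopy, by attaching $b_k(M)$ cells of dimension $k$.
\end{theorem}

For a generic flag and a local system $\LL$ of rank $r$ on $M$, define
\[
d_k(M,\LL)=\dim\ker\bigl(H_k(M^k,\LL)\to H_k(M,\LL)\bigr),
\qquad d_{-1}(M,\LL)=0.
\]
By Theorem \ref{thm:minimal}, the spaces $C_k=H_k(M^k,M^{k-1};\LL)$ have
dimension $r\cdot b_k(M)$ and form the cellular chain complex
$(C_\bullet,\partial_\bullet)$ of $M$. As usual,
$H_k(M^k,\LL)=\ker\partial_k$, and the map to $H_k(M,\LL)$ is the quotient by
$\im\partial_{k+1}$. Thus $d_k(M,\LL)=\rank\partial_{k+1}$, and
\begin{equation}\label{eq:defect}
r\cdot b_k(M)-\dim H_k(M,\LL)=d_k(M,\LL)+d_{k-1}(M,\LL).
\end{equation}
These equations also show that the numbers $d_k(M,\LL)$ do not depend on the
generic flag.

\subsection{Analytic polyhedra}

We recall the Morse theory behind the Lefschetz hyperplane theorem.

\begin{theorem}[{\cite{AF}; \cite[Theorem 6.6 and the proof of Theorem 7.2]{Mil}}]
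\label{thm:AF}
Let $\Phi\colon N\to\C^m$ be a closed holomorphic embedding of a complex
manifold of dimension $k$. For almost every $v\in\C^m$, the function
$\|\Phi-v\|^2$ is a proper Morse function on $N$ whose critical points all
have index at most $k$.
\end{theorem}

The next lemma is the fact about Runge pairs mentioned in the introduction. We
include the standard proof, since we need local coefficients.

\begin{lemma}\label{lem:runge}
Let $N$ be a smooth complex affine variety of dimension $k$, let
$g_1,\dots,g_s$ be holomorphic functions on $N$, and let
$P=\{|g_1|<1,\dots,|g_s|<1\}\subset N$. Then $H_k(P,\LL)\to H_k(N,\LL)$ is
injective for every local system $\LL$ on $N$.
\end{lemma}

\begin{proof}
Let $z$ be a $k$-cycle in $P$ that bounds in $N$. Fix a closed embedding $e$
of $N$ in an affine space. Then $\Phi=(\varepsilon e,g_1^p,\dots,g_s^p)$ is a
closed embedding for every $\varepsilon>0$ and every integer $p\geq1$. The
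support of $z$ is compact, so $\|\Phi\|<1/4$ on it if $\varepsilon$ is small
and $p$ is large. Choose $v$ as in Theorem \ref{thm:AF} with $\|v\|<1/4$, and
a regular value $R^2$ of $\|\Phi-v\|^2$ with $1/2<R<3/4$. The set
$Q=\{\|\Phi-v\|\leq R\}$ contains the support of $z$, and $Q\subset P$ because
$\|\Phi\|<1$ on $Q$. Up to homotopy, $N$ is obtained from $Q$ by attaching
cells of dimension at most $k$. Hence $H_{k+1}(N,Q;\LL)=0$, and $z$ bounds in
$Q\subset P$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

We begin with a construction that applies to a local system $\LL$ of any rank
$r$. Choose affine coordinates $(x,y)\in\C^{\ell-1}\times\C$ and number the
hyperplanes so that
\[
H=H_1=\{y=0\},\qquad H_i=\{a_i(x)+c_iy=0\}\quad(2\leq i\leq n),
\]
where $c_i\in\C$ and $a_i$ is a non-zero affine function. Put
\[
M_0=M^H\times\C^*=\{(x,y)\mid y\neq0,\ a_i(x)\neq0\text{ for all }i\geq2\}.
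\]
This is the complement of an arrangement $\A_0$. It is essential, since the
linear parts of $y,a_2,\dots,a_n$ have the same span as those of the equations
of $\A$. Define
\[
U=\{(x,y)\mid y\neq0,\ |c_iy|<|a_i(x)+c_iy|\text{ for all }i\geq2\}.
\]
Thus $U$ consists of the points of $M$ that are closer to $H$ than to any
other $H_i$, with distance measured along the lines $x=\text{const}$. The
strict inequalities force $a_i(x)+c_iy\neq0$ and $a_i(x)\neq 0$, so
$U\subset M\cap M_0$. By the triangle inequality,
\begin{equation}\label{eq:tube}
U\supset\{(x,y)\mid x\in M^H,\ 0<|y|\leq\rho(x)\},\qquad
\rho(x)=\Bigl(1+2\sum_{i\geq2}\Bigl|\frac{c_i}{a_i(x)}\Bigr|\Bigr)^{-1}.
\end{equation}
For fixed $x\in M^H$, the condition $|c_iy|<|a_i(x)+c_iy|$ defines a
half-plane containing $0$, or all of $\C$ if $c_i=0$. So the fiber of $U$ over
$x$ is a convex neighborhood of $0$ with $0$ removed. Moving $y$ radially
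therefore deformation retracts both $U$ and $M_0$ onto $\{|y|=\rho(x)\}$, and
$U\hookrightarrow M_0$ is a homotopy equivalence. Hence $\LL|_U$ extends to a
local system $\LL_0$ on $M_0$. For fixed $x$ the circle $|y|=\rho(x)$ is a
meridian of $H$, so the monodromy of $\LL_0$ along the factor $\C^*$ is that
of $\LL$ around $H$.

\begin{lemma}\label{lem:compare}
For every $0\leq k\leq \ell$ we have $d_k(M,\LL)\geq d_k(M_0,\LL_0)$, and
therefore
\begin{equation}\label{eq:compare}
r\cdot b_k(M)-\dim H_k(M,\LL)\ \geq\ r\cdot b_k(M_0)-\dim H_k(M_0,\LL_0).
\end{equation}
\end{lemma}

\begin{proof}
Take a flag $\FF$ generic for both $\A$ and $\A_0$, and let
$d=d_k(M_0,\LL_0)$. By definition there are $(k+1)$-chains $w_1,\dots,w_d$ in
$M_0$, with coefficients in $\LL_0$, such that
\begin{itemize}
\item[$(*)$] the cycles $\partial w_1,\dots,\partial w_d$ lie in $M_0\cap F^k$
and are linearly independent in $H_k(M_0\cap F^k,\LL_0)$.
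\end{itemize}
For $t\in\C^*$ let $\sigma_t(x,y)=(x,ty)$. This map restricts to a
homeomorphism of $M_0$ homotopic to the identity, so
$\sigma_t^*\LL_0\cong\LL_0$. Hence $(*)$ remains true if we replace $\FF$ and
the $w_j$ by their images under $\sigma_t$. The $w_j$ have compact supports,
so by \eqref{eq:tube} their images lie in $U$ when $|t|$ is small. Moreover,
$\sigma_t(\FF)$ is generic for $\A$ for all but finitely many $t$, as this is
a Zariski open condition on $t\in\C^*$ that holds at $t=1$. We may thus assume
that $(*)$ holds, that $\FF$ is generic for $\A$, and that the $w_j$ lie in
$U$, where $\LL_0=\LL$.

Now the $\partial w_j$ are cycles in $U\cap F^k$. Consider the maps induced by
the inclusions:
\[
H_k(M_0\cap F^k,\LL_0)\longleftarrow H_k(U\cap F^k,\LL)
\longrightarrow H_k(M\cap F^k,\LL).
\]
The classes of the $\partial w_j$ are independent on the left by $(*)$, hence
in the middle. The right arrow is injective by Lemma \ref{lem:runge}, applied
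to $N=M\cap F^k$ and the functions $c_iy/(a_i(x)+c_iy)$, $i\geq2$. So we
obtain $d$ independent classes in $H_k(M\cap F^k,\LL)$. They vanish in
$H_k(M,\LL)$, because the $w_j$ lie in $U\subset M$. This proves
$d_k(M,\LL)\geq d$. Applying \eqref{eq:defect} to $M$ and to $M_0$ gives
\eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\LL_0$ has rank one, it is the external tensor product of rank one
local systems on $M^H$ and on $\C^*$. The second has monodromy $q\neq1$, so
its homology, which is that of the complex $\K\xrightarrow{q-1}\K$, is zero.
The K\"unneth formula gives $H_*(M_0,\LL_0)=0$. Now \eqref{eq:compare} is the
first inequality of \eqref{eq:main}, and \eqref{eq:binom} for $\A_0$ is the
second.
\end{proof}

\begin{remark}
In the situation of Theorem \ref{thm:main}, the equations \eqref{eq:defect}
for $M_0$ give $d_k(M_0,\LL_0)=b_k(M^H)$. So the differentials of the minimal
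complex of $(M,\LL)$ satisfy
$\rank\partial_{k+1}\geq b_k(M^H)\geq\binom{\ell-1}{k}$ for
$0\leq k\leq\ell-1$. For real arrangements, their non-vanishing is
\cite[Remark 3.2]{LY}.
\end{remark}

\begin{remark}
The bound \eqref{eq:main} is sharp for all $n\geq\ell$. Take
$M=(\C\smallsetminus\{m\text{ points}\})\times(\C^*)^{\ell-1}$ with
$m=n-\ell+1$, and let $\LL$ be pulled back from a non-constant rank one local
system on the first factor. The ordinary and twisted Poincar\'e polynomials
are $(1+mt)(1+t)^{\ell-1}$ and $(m-1)t(1+t)^{\ell-1}$, and their difference is
$(1+t)^\ell$.
\end{remark}

\section{Proof of Proposition \ref{prop:rank}}\label{sec:prop}

Keep the notation of Section \ref{sec:thm}, and put $s=\rank(T-I)$. On a fiber
$\C^*$ of the projection $M_0\to M^H$, the homology of $\LL_0$ is the cokernel
of $T-I$ in degree $0$ and its kernel in degree $1$. These spaces form two
local systems $\mathcal H_0$ and $\mathcal H_1$ of rank $r-s$ on $M^H$. The
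Leray-Serre spectral sequence and \eqref{eq:weak} for $M^H$ give
\begin{align*}
\dim H_k(M_0,\LL_0)
&\leq\dim H_k(M^H,\mathcal H_0)+\dim H_{k-1}(M^H,\mathcal H_1)\\
&\leq(r-s)\bigl(b_k(M^H)+b_{k-1}(M^H)\bigr)=(r-s)\cdot b_k(M_0).
\end{align*}
Hence the right side of \eqref{eq:compare} is at least $s\cdot b_k(M_0)$,
which is the asserted inequality. If $\LL$ is not constant, we can choose $H$
with $s\geq1$, and $b_k(M_0)>0$ for $0\leq k\leq\ell$ by \eqref{eq:binom}.
\qed

\end{document}
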